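\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage[left=2.6cm,right=2.6cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}

\def\IR{\mathbb R}\def\IC{\mathbb C}
\def\A{\mathcal A}\def\M{\mathcal M}\def\E{\mathcal E}\def\K{\mathcal K}
\def\conv{\operatorname{conv}}
\def\cconv{\overline{\operatorname{conv}}}
\newcommand{\gm}[1]{\mathbin{\#_{#1}}}
\newcommand{\am}[1]{\mathbin{\nabla_{#1}}}
\newcommand{\hmn}[1]{\mathbin{!_{#1}}}
\newcommand{\mpt}{\mathbin{\#}}

\begin{document}

\title{Positive cones of operator algebras and\\ Gromov's convex hull problem}
\author{Claude}
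\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gromov asked whether the closed convex hull of a compact set in a complete nonpositively curved space is compact. A counterexample was recently found among singular two-dimensional spaces. We settle the question, in the affirmative, for the infinite-dimensional symmetric spaces attached to operator algebras. The paper has two parts.

In the first part, we show that for $k$ positive operators in a ball of radius $R$ in the Thompson metric, a finite list of iterated geometric means gives an $\varepsilon$-net of their convex hull. The list depends only on $k$, $R$ and $\varepsilon$, and it works in every unital $C^*$-algebra. The logarithm of its length is polynomial in $1/\varepsilon$.

In the second part, we deduce that compact sets have compact closed convex hulls in the positive cone of every unital $C^*$-algebra and in the Hadamard space of every semifinite von Neumann algebra. We also show that the hull of seven points can have infinite box dimension, with metric entropy growing like a power of $1/\varepsilon$.
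\end{abstract}

\tableofcontents

\section{Introduction}

Much of linear convexity theory extends to nonpositively curved metric spaces. In a Hadamard space, that is, a complete CAT(0) space, closed convex sets admit nearest point projections, bounded sets have circumcenters, and probability measures have barycenters \cite{BH99}. One basic fact has resisted such an extension: Mazur's theorem that the closed convex hull of a compact subset of a Banach space is compact. The difficulty already appears for three points. Their hull is built by drawing all geodesics between them, then all geodesics between the points so obtained, and so on, and this process need not terminate.

M.~Gromov \cite[6.B$_1$(f)]{Gro93} asked whether Mazur's theorem holds in Hadamard spaces; see \cite{KR07,Ber21,LP22,Bac23} for later discussions. G.~Basso, Y.~Krifka and E.~Soultanis \cite{BKS24} found a counterexample in the larger class of spaces with a conical bicombing. Very recently, A.~Goodwin \cite{Goo26} presented a Hadamard space, the cone over a metric graph, in which three points have a noncompact closed convex hull; see also \cite{Lyt26}. The answer therefore depends on the space, and it cannot be derived from nonpositive curvature alone.

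This leaves the question for the infinite-dimensional spaces that occur in analysis. Foremost among these are the cones of positive operators, which generalize the symmetric space $GL_n(\IC)/U(n)$. Their geodesics are given by the \emph{weighted geometric means}
\begin{equation}\label{eq:mean}
a\gm{t}b=a^{1/2}\big(a^{-1/2}ba^{-1/2}\big)^{t}a^{1/2},\qquad t\in[0,1].
\end{equation}
There are two standard settings.
\begin{itemize}
\item For a unital $C^*$-algebra $\A$, the cone $P(\A)$ of positive invertible elements carries the Thompson metric. It is complete, and it is convex along the geodesics \eqref{eq:mean} \cite{Tho63,CPR94}.
\item For a von Neumann algebra $\M$ with a faithful normal semifinite trace $\tau$, the trace defines a Riemannian metric, whose completion is a Hadamard space $P_2(\M,\tau)$ \cite{AL06,BHL21}. If $\M$ is a II$_1$ factor, this space is neither locally compact nor of curvature bounded below near any point (Remark~\ref{rem:curvature}).
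\end{itemize}
Convex hulls in these cones are poorly understood even for matrices. There compactness is automatic, but the nonterminating construction obstructs their computation \cite{BHo06,FMPV09}, and the covering bounds that come from the ambient ball deteriorate with the size of the matrices. As far as we know, Gromov's question has remained open in both settings. Our main result answers it.

\begin{Thm}\label{thm:main}
Let $X$ be either $P(\A)$, for a unital $C^*$-algebra $\A$, or $P_2(\M,\tau)$, for a von Neumann algebra $\M$ with a faithful normal semifinite trace $\tau$. Then the closed convex hull of every compact subset of $X$ is compact.
\end{Thm}

Mazur's theorem underlies the fixed point theorems of Darbo and Sadovskii, and these now carry over. Write $\chi(S)$ for the infimum of all $r$ such that $S$ is covered by finitely many balls of radius $r$ in $X$.

\begin{Cor}\label{cor:fixed}
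Let $X$ be as in Theorem~\ref{thm:main} and let $Y\subseteq X$ be nonempty, bounded, closed and convex. Let $f:Y\to Y$ be continuous, and suppose that $\chi(f(S))<\chi(S)$ for every $S\subseteq Y$ with $\chi(S)>0$. Then $f$ has a fixed point.
\end{Cor}

We derive Theorem~\ref{thm:main} from a stronger statement, which is uniform over all $C^*$-algebras. A \emph{geometric term} in $k$ variables is a formal expression built from $x_1,\dots,x_k$ by finitely many operations $\gm{t}$.

\begin{Thm}\label{thm:uniform}
Let $k\geq2$ and $R>0$, and put $\alpha=\log k/\log\coth(R/2)$. There is a constant $C=C(k,R)$ with the following property. For each $\varepsilon\in(0,1]$ there are geometric terms $M_1,\dots,M_n$ in $k$ variables, with
\[
\log n\leq C\,\varepsilon^{-\alpha}\log(2/\varepsilon),
\]
such that for every unital $C^*$-algebra $\A$ and all $a_1,\dots,a_k$ in a closed ball of radius $R$ in $P(\A)$, each point of $\conv\{a_1,\dots,a_k\}$ is within distance $\varepsilon$ of some $M_j(a_1,\dots,a_k)$.
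\end{Thm}

In particular, an $\varepsilon$-net of the hull of $k$ positive definite matrices in such a ball is produced by a number of geometric means that is independent of the size of the matrices.

Compactness does not come from a hidden finite-dimensionality of the hull. The next result shows that a power of $1/\varepsilon$ is needed in Theorem~\ref{thm:uniform}.

\begin{Thm}\label{thm:lower}
Let $G$ be the free product of four groups of order two. There are seven points of $P(C^*_rG)$ and constants $c,\beta>0$ such that, for all small $\varepsilon>0$, at least $\exp(c\varepsilon^{-\beta})$ balls of radius $\varepsilon$ are needed to cover their convex hull. This holds both in $P(C^*_rG)$ and in $P_2(LG,\tau)$, where $\tau$ is the canonical trace.
\end{Thm}

We do not determine the best exponent, and we give no explicit bound on the lengths of the terms $M_j$. Nor do we decide whether $n$ can be bounded in terms of $k$ and $R/\varepsilon$ alone, which would extend Theorem~\ref{thm:main} to asymptotic cones of $P(\A)$.

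Let us describe the proof of Theorem~\ref{thm:uniform}. Rather than follow the iteration inside one space, we study the set of all terms, regarded as functions on all $C^*$-algebras at once. A geometric mean is an average of harmonic means, so it suffices to treat terms built from arithmetic and harmonic means. Both operations preserve certain norm balls of non-self-adjoint operators. After a Cayley transform, each such term therefore becomes a holomorphic map from a product of unit balls to the unit ball. Cauchy's estimates approximate it by a noncommutative polynomial whose degree and coefficients are bounded independently of the term, and these polynomials range over a compact set.

The analytic ingredients are classical. The integral representation of means is due to Kubo and Ando \cite{KA80}. Analytic continuation of operator monotone functions goes back to L\"owner, and has versions in several noncommuting variables \cite{PTD17,Pal20}. Geometric means of matrices with positive real part were studied by Drury \cite{Dru15}. What we add is the use of this continuation, uniformly over all iterated means, to control convex hulls.

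The paper is organized as follows. Part~I consists of Sections~\ref{sec:prelim}--\ref{sec:uniform}. In Section~\ref{sec:prelim}, we recall conical bicombings and the two kinds of positive cones. In Section~\ref{sec:rational}, we introduce rational terms and estimate their power series. In Section~\ref{sec:uniform}, we prove Theorem~\ref{thm:uniform}. Part~II consists of Sections~\ref{sec:main} and~\ref{sec:lower}. In Section~\ref{sec:main}, we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:fixed}, and record the analogous results for continuum products and spaces of K\"ahler potentials. In Section~\ref{sec:lower}, we prove Theorem~\ref{thm:lower}.

\section{Convex hulls and positive cones}\label{sec:prelim}

In this section, we fix terminology and reduce Gromov's question to finite subsets of a dense set.

\subsection{Conical bicombings}

\begin{Def}
A \emph{conical bicombing} on a metric space $(X,d)$ assigns to $x,y\in X$ a constant speed geodesic $t\mapsto x\gm{t}y$, $t\in[0,1]$, from $x$ to $y$, in such a way that
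\begin{equation}\label{eq:conical}
d(x\gm{t}y,\;x'\gm{t}y')\leq(1-t)\,d(x,x')+t\,d(y,y').
\end{equation}
A subset is \emph{convex} if it is closed under all the operations $\gm{t}$. We write $\conv S$ for the smallest convex set containing $S$, and $\cconv S$ for its closure.
\end{Def}

The geodesics of a CAT(0) space form a conical bicombing. By \eqref{eq:conical}, if $Y$ is convex, then so is
\[
N_r(Y)=\{x\in X\mid d(x,Y)\leq r\}
\]
for every $r\geq0$. In particular, closed balls and closures of convex sets are convex. Note also that $\conv\{a_1,\dots,a_k\}$ is the set of values $M(a_1,\dots,a_k)$ of all geometric terms $M$.

The following lemma is the usual argument from Banach space theory.

\begin{Lem}\label{lem:reduction}
Let $X$ be a complete metric space with a conical bicombing, and let $X_0\subseteq X$ be dense. Suppose that $\conv F$ is totally bounded for every finite $F\subseteq X_0$. Then $\chi(\cconv S)=\chi(S)$ for every bounded $S\subseteq X$. In particular, $\cconv S$ is compact whenever $S$ is.
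\end{Lem}

\begin{proof}
Let $r>\chi(S)$. By density, $S\subseteq N_r(F)$ for some finite $F\subseteq X_0$. The set $N_r(\conv F)$ is closed and convex, so it contains $\cconv S$. Since $\conv F$ is totally bounded, $\chi(N_r(\conv F))\leq r$. Hence $\chi(\cconv S)\leq\chi(S)$, and the reverse inequality is clear.
\end{proof}

\subsection{The positive cone of a $C^*$-algebra}

Let $\A$ be a unital $C^*$-algebra. The \emph{Thompson metric} on $P(\A)$ is
\[
d_\infty(a,b)=\big\|\log(a^{-1/2}ba^{-1/2})\big\|=\min\{r\geq0\mid e^{-r}a\leq b\leq e^ra\}.
\]
It is complete \cite{Tho63}, and \eqref{eq:mean} is a conical bicombing for it \cite{CPR94}. For invertible $g\in\A$, the map $a\mapsto g^*ag$ is an isometry that commutes with every $\gm{t}$. The closed ball of radius $R$ about $1$ is the order interval
\[
I_R(\A)=\{a\in\A\mid e^{-R}\leq a\leq e^R\}.
\]
If $a,b\in I_R(\A)$, then $b\leq a+\|a-b\|\leq(1+e^R\|a-b\|)\,a$, and symmetrically. Therefore
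\begin{equation}\label{eq:norm}
d_\infty(a,b)\leq e^R\|a-b\|\qquad\text{for }a,b\in I_R(\A).
\end{equation}

\subsection{The Hadamard space of a von Neumann algebra}

For a trace $\tau$, write $\|x\|_2=\tau(x^*x)^{1/2}$.

\begin{Thm}[\cite{AL06}; see also \cite{BHL21}]\label{thm:AL}
Let $\M$ be a von Neumann algebra with a faithful normal finite trace $\tau$. Then
\[
d_2(a,b)=\big\|\log(a^{-1/2}ba^{-1/2})\big\|_2
\]
is a CAT(0) metric on $P(\M)$, and its geodesics are given by \eqref{eq:mean}.
\end{Thm}

Now let $\tau$ be faithful, normal and semifinite. For a nonzero projection $p\in\M$ of finite trace, regard $P(p\M p)$ as a subset of $P(\M)$ by $a\mapsto a+1-p$. These subsets form a directed family, and the inclusions between them preserve $d_2$ and the geodesics. Their union $P_{\rm fin}(\M,\tau)$ is thus a CAT(0) space.

\begin{Def}
The space $P_2(\M,\tau)$ is the completion of $(P_{\rm fin}(\M,\tau),d_2)$.
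\end{Def}

It is a Hadamard space, because the completion of a CAT(0) space is CAT(0) \cite[II.3.11]{BH99}.

\begin{Rem}\label{rem:curvature}
Let $\M$ be a II$_1$ factor and let $p$ be a projection of trace $t>0$. Then $p\M p$ contains a unital copy of $M_2(\IC)$. The real positive matrices of determinant one in this copy form a convex hyperbolic plane of curvature $-1/t$ through $1$. Congruences move such planes through every point of $P(\M)$. Hence no nonempty open subset of $P_2(\M,\tau)$ has a lower curvature bound.
\end{Rem}

\section{Rational terms and their power series}\label{sec:rational}

In this section, we replace geometric terms by rational ones and bound the Taylor coefficients of the latter. For $s\in[0,1]$, the weighted arithmetic and harmonic means are
\[
a\am{s}b=(1-s)a+sb,\qquad a\hmn{s}b=\big((1-s)a^{-1}+sb^{-1}\big)^{-1}.
\]

\begin{Def}
A \emph{rational term} in $k$ variables is a formal expression built from $x_1,\dots,x_k$ by finitely many operations $\am{s}$ and $\hmn{s}$. For terms $M,N$ of either kind, put
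\[
\Delta_R(M,N)=\sup d_\infty\big(M(a),N(a)\big),
\]
where the supremum runs over all unital $C^*$-algebras $\A$ and all $a\in I_R(\A)^k$.
\end{Def}

All three means preserve $I_R(\A)$, so $\Delta_R$ is a pseudometric bounded by $2R$.

\begin{Lem}\label{lem:rational}
For every geometric term $M$ and all $R,\delta>0$, there is a rational term $N$ with $\Delta_R(M,N)\leq\delta$.
\end{Lem}

\begin{proof}
For $0<t<1$, let $\mu_t$ be the probability measure $\frac{\sin\pi t}{\pi}s^{t-1}(1-s)^{-t}\,ds$ on $[0,1]$. The beta integral gives
\[
\lambda^t=\int_0^1\big((1-s)+s\lambda^{-1}\big)^{-1}d\mu_t(s)\qquad\text{for }\lambda>0.
\]
Applying this to $a^{-1/2}ba^{-1/2}$ and multiplying by $a^{1/2}$ on both sides, we obtain the representation of \cite{KA80}:
\[
a\gm{t}b=\int_0^1a\hmn{s}b\;d\mu_t(s).
\]
For $a,b\in I_R(\A)$, the derivative of $s\mapsto a\hmn{s}b$ is $(a\hmn{s}b)(a^{-1}-b^{-1})(a\hmn{s}b)$, which has norm at most $e^{3R}$. So the Riemann sum
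\[
Q_m(a,b)=\sum_{j=1}^m\mu_t\Big(\big[\tfrac{j-1}m,\tfrac jm\big]\Big)\,\big(a\hmn{j/m}b\big)
\]
is within $e^{3R}/m$ of $a\gm{t}b$ in norm. By \eqref{eq:norm}, it is within $e^{4R}/m$ in the Thompson metric. A finite convex combination is an iterated arithmetic mean, so $Q_m$ is a rational term.

We now use induction on the length of $M$. Variables need no approximation, and the operations $\gm{0}$ and $\gm{1}$ can be discarded. Let $M=M'\gm{t}M''$ with $0<t<1$, and choose rational terms $N',N''$ within $\delta/2$ of $M',M''$. By \eqref{eq:conical}, the term $N=Q_m(N',N'')$ satisfies $\Delta_R(M,N)\leq\delta/2+e^{4R}/m$. This is at most $\delta$ for large $m$.
\end{proof}

We next evaluate rational terms at non-self-adjoint elements. For $\|z\|<1$, define the Cayley transform $\gamma(z)=(1+z)(1-z)^{-1}$. Its inverse is $\gamma^{-1}(a)=(a-1)(a+1)^{-1}$. For $0\leq\rho<1$, put
\[
D_\rho(\A)=\{\gamma(z)\mid z\in\A,\ \|z\|\leq\rho\}.
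\]
The elements of $D_\rho(\A)$ are invertible and have norm at most $(1+\rho)/(1-\rho)$.

\begin{Lem}\label{lem:disc}
The set $D_\rho(\A)$ is linearly convex and closed under inversion. Consequently, every rational term is defined on $D_\rho(\A)^k$ and maps it into $D_\rho(\A)$.
\end{Lem}

\begin{proof}
Closure under inversion follows from $\gamma(z)^{-1}=\gamma(-z)$. Put $c=(1+\rho^2)/(1-\rho^2)$. If $a+1$ is invertible and $z=(a-1)(a+1)^{-1}$, then
\begin{align*}
z^*z\leq\rho^2
&\iff(a-1)^*(a-1)\leq\rho^2(a+1)^*(a+1)\\
&\iff a^*a+1\leq c\,(a+a^*)\\
&\iff(a-c)^*(a-c)\leq c^2-1.
\end{align*}
The element $a+1$ is invertible when $a\in D_\rho(\A)$. It is also invertible when $\|a-c\|\leq\sqrt{c^2-1}$, since $\sqrt{c^2-1}<c+1$. Hence $D_\rho(\A)$ is the closed norm ball with center $c$ and radius $\sqrt{c^2-1}$, and so it is convex.
\end{proof}

For $z=(z_1,\dots,z_k)\in\A^k$, write $\|z\|=\max_i\|z_i\|$. For a word $w=i_1\cdots i_n$ in the letters $1,\dots,k$, write $|w|=n$ and $z_w=z_{i_1}\cdots z_{i_n}$. Given a rational term $N$, define
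\[
F_N(z)=\gamma^{-1}\Big(N\big(\gamma(z_1),\dots,\gamma(z_k)\big)\Big)\qquad\text{for }\|z\|<1.
\]
By Lemma~\ref{lem:disc}, we have $\|F_N(z)\|\leq\|z\|$.

\begin{Pro}\label{pro:series}
For each rational term $N$ there are numbers $c_w(N)\in[-1,1]$, indexed by the nonempty words, such that
\[
\Big\|F_N(z)-\sum_{1\leq|w|\leq D}c_w(N)\,z_w\Big\|\leq\frac{\|z\|^{D+1}}{1-\|z\|}
\]
for every $D\geq1$, every unital $C^*$-algebra $\A$, and every $z\in\A^k$ with $\|z\|<1$.
\end{Pro}

\begin{proof}
The formula defining $F_N$ can be evaluated in the algebra $\IR\langle\!\langle Z_1,\dots,Z_k\rangle\!\rangle$ of noncommutative formal power series, because every series that has to be inverted has constant term $1$ or $2$. The result has constant term $0$. Write it as $\sum_wc_w(N)Z_w$, and put
\[
F_{N,n}(z)=\sum_{|w|=n}c_w(N)\,z_w.
\]

Fix a nonzero $z\in\A^k$ of any norm. The function $\zeta\mapsto F_N(\zeta z)$ is holomorphic on the disc $|\zeta|<1/\|z\|$, and its norm there is at most $1$. The substitution $Z_i\mapsto\zeta z_i$ is a unital homomorphism into $\A[[\zeta]]$. So is the map that sends a holomorphic germ at $0$ to its Taylor series. Both maps preserve inverses, so the Taylor series of $F_N(\zeta z)$ is $\sum_{n\geq1}\zeta^nF_{N,n}(z)$. Cauchy's estimates give
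\begin{equation}\label{eq:cauchy}
\|F_{N,n}(z)\|\leq\|z\|^n.
\end{equation}
If $\|z\|<1$, the series converges to $F_N(z)$ at $\zeta=1$. Summing \eqref{eq:cauchy} over $n>D$ gives the stated inequality.

To bound the coefficients, let $u_1,\dots,u_k$ be the canonical unitary generators of the reduced $C^*$-algebra of the free group of rank $k$, and let $\tau$ be its canonical trace. For $|w|=n$, we have $c_w(N)=\tau(u_w^*F_{N,n}(u))$. By \eqref{eq:cauchy}, this has absolute value at most $1$.
\end{proof}

\section{Universal nets and proof of Theorem \ref{thm:uniform}}\label{sec:uniform}

In this section, we complete Part~I by sorting the terms according to finitely many Taylor coefficients.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
After applying a congruence, we may assume that the ball is $I_R(\A)$. It therefore suffices to find an $\varepsilon$-net of the stated size in the set of geometric terms, with respect to $\Delta_R$.

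Put $\theta=\tanh(R/2)$, so that $1-\theta=2/(e^R+1)\geq e^{-R}$. Let $D$ be the least positive integer with $\theta^D\leq\varepsilon e^{-4R}/16$, and set
\[
W=k+k^2+\dots+k^D,\qquad\eta=\frac{\varepsilon e^{-3R}}{8W}.
\]

\medskip\noindent{\bf Claim.} If $N,N'$ are rational terms with $|c_w(N)-c_w(N')|\leq\eta$ for $1\leq|w|\leq D$, then $\Delta_R(N,N')\leq\varepsilon/2$.
\medskip

Let $a\in I_R(\A)^k$ and put $z_i=\gamma^{-1}(a_i)$. Then $\|z\|\leq\theta$ by functional calculus. Proposition~\ref{pro:series} gives
\[
\|F_N(z)-F_{N'}(z)\|\leq W\eta+\frac{2\theta^{D+1}}{1-\theta}\leq\frac{\varepsilon e^{-3R}}{4}.
\]
Since $\gamma(y)=2(1-y)^{-1}-1$, the resolvent identity shows that $\gamma$ is Lipschitz on $\{\|y\|\leq\theta\}$, with constant $2(1-\theta)^{-2}\leq2e^{2R}$. As $N(a)=\gamma(F_N(z))$, and likewise for $N'$, we get $\|N(a)-N'(a)\|\leq\varepsilon e^{-R}/2$. The claim now follows from \eqref{eq:norm}.

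\medskip
Partition $[-1,1]^W$ into at most $(3/\eta)^W$ boxes with sides of length at most $\eta$. For each geometric term $M$, use Lemma~\ref{lem:rational} to choose a rational term $N_M$ with $\Delta_R(M,N_M)\leq\varepsilon/4$. Assign $M$ to the box containing $(c_w(N_M))_{1\leq|w|\leq D}$. Choose one geometric term from each box that is used, and call these terms $M_1,\dots,M_n$. If $M$ and $M_j$ are assigned to the same box, then the claim gives
\[
\Delta_R(M,M_j)\leq\frac\varepsilon4+\frac\varepsilon2+\frac\varepsilon4=\varepsilon.
\]

It remains to count. We have $\theta^{D-1}>\varepsilon e^{-4R}/16$ and $k=\theta^{-\alpha}$. Hence
\[
W\leq2k^D\leq2k\,\big(16e^{4R}/\varepsilon\big)^\alpha,
\]
and therefore
\[
\log n\leq W\log\big(24We^{3R}/\varepsilon\big)\leq C(k,R)\,\varepsilon^{-\alpha}\log(2/\varepsilon).\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

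We now begin Part~II. In this section, we pass from finite sets to compact sets and derive the fixed point theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:uniform}, every finite subset of $P(\A)$ has a totally bounded convex hull. So Lemma~\ref{lem:reduction} applies to $X=X_0=P(\A)$.

For $X=P_2(\M,\tau)$, take $X_0=P_{\rm fin}(\M,\tau)$. A finite set $F\subseteq X_0$ lies in $P(p\M p)$ for some projection $p$ of finite trace. By Theorem~\ref{thm:AL}, its convex hull in $X$ is its convex hull in the positive cone of the $C^*$-algebra $p\M p$. This set is totally bounded for $d_\infty$. On $P(p\M p)$ we have $d_2\leq\tau(p)^{1/2}d_\infty$, so it is also totally bounded for $d_2$. Lemma~\ref{lem:reduction} completes the proof.
\end{proof}

The next proof follows the classical arguments of Sadovskii \cite{Sad67} and Schauder.

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
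We have just verified the hypothesis of Lemma~\ref{lem:reduction} for $X$. Fix $y_0\in Y$, and let $K$ be the intersection of all closed convex $f$-invariant subsets of $Y$ that contain $y_0$. The set $\cconv(f(K)\cup\{y_0\})$ is contained in $K$, hence is $f$-invariant, and so equals $K$. Lemma~\ref{lem:reduction} gives $\chi(K)=\chi(f(K))$. Thus $\chi(K)=0$, and $K$ is compact.

Let $\varepsilon>0$. Choose $x_1,\dots,x_n\in K$ and a partition of unity $\lambda=(\lambda_1,\dots,\lambda_n)$ on $K$ such that $\lambda_i$ vanishes outside the $\varepsilon$-ball about $x_i$. Let $\Sigma_j$ be the simplex of probability vectors in $\IR^j$. Define $b_j:\Sigma_j\to K$ recursively by $b_1=x_1$ and
\[
b_j(t)=b_{j-1}\Big(\frac{t_1}{1-t_j},\dots,\frac{t_{j-1}}{1-t_j}\Big)\gm{t_j}x_j,
\]
with $b_j(t)=x_j$ when $t_j=1$. These maps are continuous; at $t_j=1$ this holds because $d(b_j(t),x_j)\leq(1-t_j)\operatorname{diam}K$. Moreover, $b_n(t)\in\conv\{x_i\mid t_i>0\}$.

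By Brouwer's theorem, $\lambda\circ f\circ b_n$ has a fixed point $t\in\Sigma_n$. Put $x=b_n(t)$. Every $x_i$ with $t_i>0$ lies within $\varepsilon$ of $f(x)$. Closed balls are convex, so $d(x,f(x))\leq\varepsilon$. Since $\varepsilon$ was arbitrary and $K$ is compact, $f$ has a fixed point.
\end{proof}

For completeness, we treat two other familiar families of infinite-dimensional Hadamard spaces. For these, the answer follows quickly from Lemma~\ref{lem:reduction} and known results. The first family consists of the continuum products, which appear for example in \cite{GWY21}.

\begin{Pro}
Let $X$ be a separable Hadamard space in which finite sets have compact closed convex hulls, and let $(\Omega,\mu)$ be a probability space. Then compact subsets of $L^2(\Omega,\mu,X)$ have compact closed convex hulls.
\end{Pro}

\begin{proof}
Simple functions are dense, and geodesics are computed pointwise. Finitely many simple functions are constant on the pieces of a common finite partition. Their hull therefore lies in a finite weighted product of hulls of finite subsets of $X$, which is totally bounded. Now apply Lemma~\ref{lem:reduction}.
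\end{proof}

The second family comes from a compact K\"ahler manifold $(V,\omega)$ of complex dimension $n$. For $p=1,2$, let $(\E^p,\delta_p)$ be the completion of the space of smooth K\"ahler potentials in the $L^p$ Mabuchi metric. We use the following facts.
\begin{itemize}
\item[(1)] The space $\E^2\subseteq\E^1$ is a Hadamard space, and a bound $|u|\leq C$ at the endpoints of a geodesic holds along the geodesic \cite{Dar17}.
\item[(2)] Up to multiplicative constants, $\delta_p(u,v)^p$ is comparable to $\int_V|u-v|^p(\omega_u^n+\omega_v^n)$ \cite{Dar15}.
\item[(3)] The K-energy $\K$, which is finite on smooth potentials, extends to a function $\E^1\to(-\infty,\infty]$ that is convex along these geodesics. A $\delta_1$-bounded set on which $\K$ is bounded above is relatively $\delta_1$-compact \cite{BBEGZ19,BDL17}.
\end{itemize}

\begin{Pro}
Compact subsets of $\E^2$ have compact closed convex hulls.
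\end{Pro}

\begin{proof}
Finitely many smooth potentials lie in $Y=\{u\in\E^2\mid|u|\leq C,\ \K(u)\leq C\}$ for some $C$. By (1) and (3), $Y$ is convex. By (2) and (3), it is totally bounded for $\delta_1$. By (2), there is a constant $C'$ with $\delta_2^2\leq C'\delta_1$ on $Y$. So $Y$ is totally bounded for $\delta_2$, and Lemma~\ref{lem:reduction} applies.
\end{proof}

\section{An infinite-dimensional hull and proof of Theorem \ref{thm:lower}}\label{sec:lower}

In this section, we construct many geometric terms that have the same value at one point but well separated derivatives there. The estimates of Section~\ref{sec:rational} then separate their values nearby.

Let $s_1,s_2,s_3,v$ be the generators of $G$, regarded as self-adjoint unitaries in $\A=C^*_rG$. Put
\[
H=\conv\{e^{s_1},e^{-s_1},e^{s_2},e^{-s_2},e^{s_3},e^{-s_3},e^{v}\}\subseteq I_1(\A),
\]
and write $\mpt$ for $\gm{1/2}$. The elements $1$ and $e^{-s_i/2}$ lie on the geodesic from $e^{s_i}$ to $e^{-s_i}$. Also, $e^{\delta v}=1\gm{\delta}e^v\in H$ for $\delta\in[0,1]$. Define
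\[
\varphi_i(u)=(u\mpt e^{s_i})\mpt e^{-s_i/2},\qquad i=1,2,3.
\]
Each $\varphi_i$ is a smooth self-map of $P(\A)$ that preserves $H$ and fixes $1$.

\begin{Lem}\label{lem:derivative}
The derivative of $\varphi_i$ at $1$ is $h\mapsto(\frac14-q)\,h+q\,s_ihs_i$, where $q=\frac18\tanh^2(\frac12)$.
\end{Lem}

\begin{proof}
Put $x=u\mpt e^{s_i}$ and $y=\varphi_i(u)$. By \eqref{eq:mean},
\[
xu^{-1}x=e^{s_i},\qquad yx^{-1}y=e^{-s_i/2}.
\]
At $u=1$, we have $x=e^{s_i/2}$ and $y=1$. Differentiating there in the direction $h$ gives
\[
\dot xx+x\dot x=xhx,\qquad\dot yx+x\dot y=\dot x.
\]
Let $p_\pm=(1\pm s_i)/2$ and $r_\pm=e^{\pm1/2}$, so that $x=r_+p_++r_-p_-$. For any signs $\sigma,\sigma'$, the two equations yield
\[
p_\sigma\dot y\,p_{\sigma'}=\frac{r_\sigma r_{\sigma'}}{(r_\sigma+r_{\sigma'})^2}\;p_\sigma h\,p_{\sigma'}.
\]
The factor equals $\frac14$ if $\sigma=\sigma'$, and it equals $\frac14\cosh^{-2}(\frac12)=\frac14-2q$ otherwise. This is the asserted formula.
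\end{proof}

\begin{Lem}\label{lem:taylor}
Let $M$ be a geometric term in seven variables, and put
\[
f(\delta)=M\big(e^{s_1},e^{-s_1},e^{s_2},e^{-s_2},e^{s_3},e^{-s_3},e^{\delta v}\big).
\]
Then $\|f(\delta)-f(0)-\delta f'(0)\|\leq8\delta^2$ for $0<\delta\leq\frac12$.
\end{Lem}

\begin{proof}
First define $f$ in the same way from a rational term. If $u$ is a self-adjoint unitary and $|\zeta|\leq1$, then
\[
e^{\zeta u}=\gamma\big(\tanh(\zeta/2)\,u\big),\qquad|\tanh(\zeta/2)|\leq\tan\tfrac12<\tfrac35.
\]
By Lemma~\ref{lem:disc}, $f$ extends holomorphically to the unit disc, with values in $D_{3/5}(\A)$. Its norm is thus at most $4$, and so its Taylor coefficients $f_j$ satisfy $\|f_j\|\leq4$. For $0<\delta'<\delta\leq\frac12$, we obtain
\[
\Big\|\frac{f(\delta)-f(0)}{\delta}-\frac{f(\delta')-f(0)}{\delta'}\Big\|\leq\sum_{j\geq2}4\,\delta^{j-1}\leq8\delta.
\]
Convergence in the Thompson metric implies convergence in norm. By Lemma~\ref{lem:rational}, the bound $8\delta$ therefore holds for geometric terms as well. Now let $\delta'\to0$.
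\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $n\geq1$. Let $\mathcal W$ be the set of reduced words of length $n$ in $s_1,s_2,s_3$. Its cardinality $m=3\cdot2^{n-1}$ satisfies $2^n\leq m\leq3^n$. For $w=s_{i_1}\cdots s_{i_n}\in\mathcal W$, put $\varphi_w=\varphi_{i_1}\circ\dots\circ\varphi_{i_n}$. By Lemma~\ref{lem:derivative} and the chain rule, the derivative of $\varphi_w$ at $1$ sends $v$ to
\begin{equation}\label{eq:leading}
q^n\,wvw^{-1}+\big(\text{a linear combination of elements }gvg^{-1}\big),
\end{equation}
where $g$ ranges over elements of $\langle s_1,s_2,s_3\rangle$ of length less than $n$. Distinct $g\in\langle s_1,s_2,s_3\rangle$ give distinct group elements $gvg^{-1}$, and these are orthonormal for $\tau$.

Consider the geometric term
\[
B(y_1,\dots,y_m)=\Big(\cdots\big((y_1\gm{1/2}y_2)\gm{1/3}y_3\big)\cdots\Big)\gm{1/m}y_m.
\]
The derivative of $\gm{t}$ at $(1,1)$ is $(h,h')\mapsto(1-t)h+th'$. Hence the derivative of $B$ at $(1,\dots,1)$ is the arithmetic average. Index the variables of $B$ by $\mathcal W$. For a subset $S\subseteq\mathcal W$, let $f_S(\delta)$ be the value of $B$ at
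\[
y_w=\begin{cases}\varphi_w(e^{\delta v}),&w\in S,\\ 1,&w\notin S.\end{cases}
\]
Then $f_S$ has the form considered in Lemma~\ref{lem:taylor}, with $f_S(0)=1$ and $f_S(\delta)\in H$ for $\delta\in[0,1]$.

By \eqref{eq:leading}, for $w\in\mathcal W$ the coefficient of $wvw^{-1}$ in $f_S'(0)$ is $\kappa:=q^n/m$ if $w\in S$, and it is $0$ otherwise. Thus $\|f_S'(0)-f_{S'}'(0)\|_2\geq\kappa$ whenever $S\neq S'$. Take $\delta=\kappa/32$. Since $\|\cdot\|_2\leq\|\cdot\|$, Lemma~\ref{lem:taylor} gives
\[
\|f_S(\delta)-f_{S'}(\delta)\|_2\geq\delta\kappa-16\delta^2=\frac{\kappa^2}{64}\geq\frac1{64}\Big(\frac q3\Big)^{2n}.
\]

It remains to convert this into a bound on distances. Let $a,b\in I_1(\A)$. The spectrum of $a^{-1/2}ba^{-1/2}$ lies in $[e^{-2},e^2]$, and on this interval $|\lambda-1|\leq e^2|\log\lambda|$. Consequently,
\[
\|a-b\|_2\leq e\,\|a^{-1/2}ba^{-1/2}-1\|_2\leq e^3d_2(a,b)\leq e^3d_\infty(a,b).
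\]
So $H$ contains $2^m\geq2^{2^n}$ points whose pairwise distances, in both metrics, are at least
\[
\varepsilon_n=\frac{1}{64e^3}\Big(\frac q3\Big)^{2n}.
\]

Given a small $\varepsilon>0$, let $n$ be the largest integer with $\varepsilon_n>2\varepsilon$. A ball of radius $\varepsilon$ contains at most one of these points. Since $\varepsilon_{n+1}\leq2\varepsilon$, we have $2^n\geq c'\varepsilon^{-\beta}$, where $\beta=\log2/(2\log(3/q))$ and $c'>0$ is an absolute constant. The theorem follows with $c=c'\log2$.
\end{proof}

\begin{thebibliography}{BBEGZ19}

\bibitem[AL06]{AL06} E.~Andruchow and G.~Larotonda, Nonpositively curved metric in the positive cone of a finite von Neumann algebra, \emph{J. London Math. Soc.} 74 (2006).

\bibitem[Ba\v c23]{Bac23} M.~Ba\v c\'ak, Old and new challenges in Hadamard spaces, \emph{Japan. J. Math.} 18 (2023), 115--168.

\bibitem[BKS24]{BKS24} G.~Basso, Y.~Krifka and E.~Soultanis, A non-compact convex hull in generalized non-positive curvature, \emph{Math. Ann.} 390 (2024), 5863--5882.

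\bibitem[B\"er21]{Ber21} A.~B\"erd\"ellima, Compact sets and the closure of their convex hulls in CAT(0) spaces, arXiv:2109.06002.

\bibitem[BBEGZ19]{BBEGZ19} R.~Berman, S.~Boucksom, P.~Eyssidieux, V.~Guedj and A.~Zeriahi, K\"ahler--Einstein metrics and the K\"ahler--Ricci flow on log Fano varieties, \emph{J. Reine Angew. Math.} 751 (2019).

\bibitem[BDL17]{BDL17} R.~Berman, T.~Darvas and C.~H.~Lu, Convexity of the extended K-energy and the large time behavior of the weak Calabi flow, \emph{Geom. Topol.} 21 (2017).

\bibitem[BHo06]{BHo06} R.~Bhatia and J.~Holbrook, Riemannian geometry and matrix geometric means, \emph{Linear Algebra Appl.} 413 (2006), 594--618.

\bibitem[BHL21]{BHL21} L.~Bowen, B.~Hayes and Y.~Lin, A multiplicative ergodic theorem for von Neumann algebra valued cocycles, \emph{Comm. Math. Phys.} 384 (2021).

\bibitem[BH99]{BH99} M.~R.~Bridson and A.~Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

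\bibitem[CPR94]{CPR94} G.~Corach, H.~Porta and L.~Recht, Convexity of the geodesic distance on spaces of positive operators, \emph{Illinois J. Math.} 38 (1994).

\bibitem[Dar15]{Dar15} T.~Darvas, The Mabuchi geometry of finite energy classes, \emph{Adv. Math.} 285 (2015).

\bibitem[Dar17]{Dar17} T.~Darvas, The Mabuchi completion of the space of K\"ahler potentials, \emph{Amer. J. Math.} 139 (2017).

\bibitem[Dru15]{Dru15} S.~Drury, Principal powers of matrices with positive definite real part, \emph{Linear Multilinear Algebra} 63 (2015).

\bibitem[FMPV09]{FMPV09} P.~T.~Fletcher, J.~Moeller, J.~M.~Phillips and S.~Venkatasubramanian, Computing hulls and centerpoints in positive definite space, arXiv:0912.1580.

\bibitem[GWY21]{GWY21} S.~Gong, J.~Wu and G.~Yu, The Novikov conjecture, the group of volume preserving diffeomorphisms and Hilbert-Hadamard spaces, \emph{Geom. Funct. Anal.} 31 (2021).

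\bibitem[Goo26]{Goo26} A.~Goodwin, A finite set with noncompact closed convex hull in a Hadamard space, arXiv:2609.06455.

\bibitem[Gro93]{Gro93} M.~Gromov, Asymptotic invariants of infinite groups, in \emph{Geometric Group Theory, Vol.~2}, London Math. Soc. Lecture Note Ser. 182, 1993.

\bibitem[KR07]{KR07} E.~Kopeck\'a and S.~Reich, Nonexpansive retracts in Banach spaces, \emph{Banach Center Publ.} 77 (2007).

\bibitem[KA80]{KA80} F.~Kubo and T.~Ando, Means of positive linear operators, \emph{Math. Ann.} 246 (1980).

\bibitem[Lyt26]{Lyt26} A.~Lytchak, Non-compact convex hulls in CAT(0) spaces revisited, arXiv:2609.12189.

\bibitem[LP22]{LP22} A.~Lytchak and A.~Petrunin, About every convex set in any generic Riemannian manifold, \emph{J. Reine Angew. Math.} 782 (2022).

\bibitem[P\'al20]{Pal20} M.~P\'alfia, L\"owner's theorem in several variables, \emph{J. Math. Anal. Appl.} 490 (2020).

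\bibitem[PTD17]{PTD17} J.~E.~Pascoe and R.~Tully-Doyle, Free Pick functions: representations, asymptotic behavior and matrix monotonicity in several noncommuting variables, \emph{J. Funct. Anal.} 273 (2017).

\bibitem[Sad67]{Sad67} B.~N.~Sadovskii, A fixed-point principle, \emph{Funct. Anal. Appl.} 1 (1967).

\bibitem[Tho63]{Tho63} A.~C.~Thompson, On certain contraction mappings in a partially ordered vector space, \emph{Proc. Amer. Math. Soc.} 14 (1963).

\end{thebibliography}

\end{document}
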